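\documentclass[leqno, 10pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\H}{\mathsf{H}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pr}{\partial}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Symmetric cones and algebraic affine spheres]{Symmetric cones, algebraic affine spheres, and the characteristic function of a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical potential $F$ of a proper convex cone is the Cheng-Yau solution of $\det \nabla dF = e^{2F}$, whose level sets are hyperbolic affine spheres. It is shown that if a nonconstant homogeneous polynomial is bounded on one of these affine spheres, then the cone is symmetric. This follows from a sharp inequality between the dimension of a cone and the degrees and Gauss ranks of the components of its algebraic boundary, in which equality characterizes the symmetric cones. Over the complex numbers the same argument classifies the varieties attaining the Segre-Zak lower bound for the degree of a dual hypersurface with nonvanishing Hessian. In contrast, in every dimension at least ten there is an indecomposable inhomogeneous cone on which $e^{2F}$ is rational and $e^{F}$ is a constant multiple of the characteristic function. Such cones have moduli and arbitrarily large cohomogeneity. Finally, $e^{F}$ need not be completely monotone. These results settle three questions of D.~J.~F. Fox.
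\end{abstract}

\maketitle

\section{Introduction}
Two functions are attached in an invariant way to a proper convex cone $\Om$. The older is the characteristic function $\phi_{\Om}$, the Laplace transform of the dual cone. The other is the \textbf{canonical potential} $F_{\Om}$, which solves a Monge-Amp\`ere equation and has as its level sets the hyperbolic affine spheres of S.~Y. Cheng and S.~T. Yau. On a homogeneous cone $e^{F_{\Om}}$ is a constant multiple of $\phi_{\Om}$, and on a symmetric cone both are negative powers of polynomials. In section $4.5$ of \cite{Fox}, D.~J.~F. Fox asked whether these two statements have converses, and in section $1.9$ he asked whether $e^{F_{\Om}}$ is always, like $\phi_{\Om}$, completely monotone. The three questions are answered here. Polynomiality does force symmetry, and so does a much weaker growth condition. Proportionality of $e^{F_{\Om}}$ and $\phi_{\Om}$ does not force homogeneity. Complete monotonicity can fail.

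The first two answers both come from examining the divisor of a Hessian determinant. Along each component of an algebraic boundary, convexity prescribes the rate at which $e^{F_{\Om}}$ blows up. If $e^{-F_{\Om}}$ is a power of a polynomial, these rates use up all the available degree. This forces the inverse of the Hessian to be quadratic, and a Jordan algebra results. If $e^{-F_{\Om}}$ is allowed a denominator, then factors arising in different parts of the Hessian can cancel. An identity between complementary minors produces such a cancellation on a large family of cones.

\subsection{}\label{notationsection}
The rest of the introduction fixes notation and states the results. Throughout, $n \geq 1$, $\nabla$ is the standard flat connection on $\rea^{n+1}$ or $\com^{n+1}$, the derivatives of a function $G$ are written $G_{i}, G_{ij}, \dots$, and $\H(G) = \det G_{ij}$. Repeated Latin tensor indices are summed. The letter $C$ stands for a positive constant that may change from one occurrence to the next.

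A \textbf{cone} means a nonempty open convex cone $\Om \subset \rea^{n+1}$ that is \textbf{proper}, in that its closure contains no line. Its open dual cone is $\Om^{\ast}$ and its group of linear automorphisms is $\Aut(\Om)$. It is \textbf{homogeneous} if $\Aut(\Om)$ is transitive, \textbf{symmetric} if it is moreover self-dual for some inner product, and \textbf{indecomposable} if it is not a product of cones of lower dimension. The symmetric cones are the interiors of the cones of squares of Euclidean Jordan algebras \cite{Faraut-Koranyi}. The \textbf{characteristic function}
\begin{align*}
\phi_{\Om}(x) = \int_{\Om^{\ast}}e^{-\xi(x)}\,d\xi
\end{align*}
tends to $+\infty$ at $\pr\Om$ and satisfies $\phi_{\gamma\Om}(\gamma x) = |\det \gamma|^{-1}\phi_{\Om}(x)$ for every linear isomorphism $\gamma$.

The following facts about the canonical potential $F = F_{\Om}$ will be used. They rest on \cite{Cheng-Yau-real, Cheng-Yau-complete}, and are contained in Theorems $1.3$, $4.1$, and $4.2$ of \cite{Fox} (numbered as in the arXiv version).
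\begin{enumerate}
\item[(F1)] $F$ is smooth, has positive definite Hessian, solves $\H(F) = e^{2F}$, and tends to $+\infty$ at $\pr\Om$. It is \textbf{logarithmically homogeneous}, which here always means $F(e^{t}x) = F(x) - (n+1)t$. Its level sets are the complete hyperbolic affine spheres centered at the origin and asymptotic to $\pr \Om$.
\item[(F2)] (Schwarz lemma.) A convex $G \in C^{2}(\Om)$ with $\H(G) \geq e^{2G}$ satisfies $G \leq F$.
\item[(F3)] The map $-dF_{\Om}$ is a diffeomorphism of $\Om$ onto $\Om^{\ast}$ with inverse $-dF_{\Om^{\ast}}$, and $F_{\Om^{\ast}}(-dF_{\Om}(x)) = -F_{\Om}(x)$.
\end{enumerate}

\subsection{}
The first theorem is a Liouville theorem for hyperbolic affine spheres. It assumes no regularity of the boundary and no automorphisms.

\begin{theorem}\label{liouvilletheorem}
For a cone $\Om \subset \rea^{n+1}$ the following are equivalent.
\begin{enumerate}
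\item\label{lv1} $\Om$ is symmetric.
\item\label{lv2} Some nonzero power of $e^{F_{\Om}}$ is a polynomial.
\item\label{lv3} Some nonzero power of $\phi_{\Om}$ is a polynomial.
\item\label{lv4} Some nonconstant homogeneous polynomial is bounded on a level set of $F_{\Om}$.
\item\label{lv5} Some nonconstant homogeneous polynomial is bounded on a level set of $\phi_{\Om}$.
\end{enumerate}
\end{theorem}

That \eqref{lv1} implies the other conditions is classical. Whether \eqref{lv2} implies \eqref{lv1} is the question asked in \cite{Fox}. The closest earlier characterizations of symmetric cones known to me either assume homogeneity, as in \cite{Nakashima}, or assume that the cubic form of the affine sphere is parallel, as in \cite{Hu-Li-Vrancken}. The homogeneity of the polynomial cannot be dropped from \eqref{lv4} or \eqref{lv5}, because the inhomogeneous affine spheres of Theorem \ref{exampletheorem} lie in algebraic hypersurfaces.

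\subsection{}
The \textbf{Gauss rank} of an irreducible homogeneous polynomial $f$ on $\com^{n+1}$ is the rank of the restriction of $\nabla df$ to $\ker df$ at a generic zero of $f$. It equals the dimension of the projective variety dual to $\{f = 0\}$. A cone has \textbf{algebraic boundary} if some nonzero polynomial vanishes on $\pr \Om$. In this case the Zariski closure of $\pr\Om$ in $\com^{n+1}$ is a union of irreducible conical hypersurfaces, the \textbf{boundary components} (see section \ref{boundarysection}). Theorem \ref{liouvilletheorem} is deduced from the following inequality.

\begin{theorem}\label{convexdegreetheorem}
Let $\Om \subset \rea^{n+1}$ be a cone with algebraic boundary, whose boundary components have degrees $d_{\al}$ and Gauss ranks $r_{\al}$. Then
\begin{align}\label{degreeinequality}
\sum_{\al}d_{\al}(r_{\al} + 2) \geq 2(n+1).
\end{align}
Equality holds if and only if $\Om$ is symmetric.
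\end{theorem}

For a polyhedral cone this says that there are at least $n+1$ facets, with equality only for the cone over a simplex. Thus symmetric cones occupy among cones with algebraic boundary the place that simplices occupy among polytopes. Convexity enters the proof mainly to ensure that a Hessian determinant does not vanish identically. The underlying statement is algebraic.

\begin{theorem}\label{complexdegreetheorem}
Let $f_{1}, \dots, f_{\ell}$ be pairwise nonproportional irreducible homogeneous polynomials on $\com^{n+1}$, with degrees $d_{\al}$ and Gauss ranks $r_{\al}$. Suppose that their product $f$ satisfies $\H(\log f) \not\equiv 0$. Then \eqref{degreeinequality} holds. Equality holds if and only if $\com^{n+1}$ has a structure of semisimple Jordan algebra for which the $f_{\al}$ are, up to constant factors, the determinants of the simple ideals.
\end{theorem}

If $f$ has degree $d \geq 2$, Euler's identity gives $\H(\log f) = -(d-1)^{-1}f^{-n-1}\H(f)$. The hypothesis then says that $f$ has \textbf{nonvanishing Hessian}, meaning $\H(f) \not\equiv 0$.

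\begin{corollary}\label{zakcorollary}
Let $X \subset \proj^{n}$ be an irreducible complex variety of dimension $r$ whose dual is a hypersurface of degree $d \geq 2$ with nonvanishing Hessian. Then $d(r+2) = 2(n+1)$ if and only if $X$ is projectively equivalent to a smooth quadric hypersurface, a quadratic Veronese embedding of $\proj^{j}$, the Segre embedding of $\proj^{j}\times\proj^{j}$, the Pl\"ucker embedding of $\operatorname{Gr}(2, 2j)$, or the Cayley plane in $\proj^{26}$.
\end{corollary}

The inequality $d(r+2) \geq 2(n+1)$ is due to B. Segre \cite{Segre} and F.~L. Zak \cite{Zak}, and the proof of \eqref{degreeinequality} given below is a form of theirs. The problem of describing the case of equality is raised in \cite{Zak} and pursued by B. Fu and J. Liu in \cite{Fu-Liu}. I know of no earlier general solution. The new step is to show that equality makes the inverse Hessian of $\log f$ a polynomial. The passage from there to a Jordan algebra follows a known pattern. It is used by M. Casalis \cite{Casalis} for exponential families with homogeneous quadratic variance, and related arguments appear in \cite{Etingof-Kazhdan-Polishchuk} and \cite{Chaput}.

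\subsection{}
The second converse fails.

\begin{theorem}\label{exampletheorem}
Let $m \geq 2$ and $n+1 \geq 5m$. There is an indecomposable cone $\Om \subset \rea^{n+1}$, defined by a linear matrix inequality, with the following properties.
\begin{enumerate}
\item\label{ex1} The functions $e^{F_{\Om}}/\phi_{\Om}$ and $e^{F_{\Om^{\ast}}}/\phi_{\Om^{\ast}}$ are constant.
\item\label{ex2} The function $e^{2F_{\Om}}$ is rational.
\item\label{ex3} Every orbit of $\Aut(\Om)$ in $\Om$ has codimension $m-1$. In particular, $\Om$ is not homogeneous.
\end{enumerate}
For $m = 4$ and every $n + 1 \geq 20$ there is a one-parameter family of pairwise nonisomorphic such cones.
\end{theorem}

The smallest example lies in $\rea^{4}\times \com^{3} = \rea^{10}$. It consists of the $(s, x_{1}, x_{2}, t, u, v, w)$ for which $\Delta_{1} = sx_{1} - |u|^{2}$ and $\Delta_{2} = sx_{2} - |u|^{2}$ are positive and the Hermitian matrix $X$ below is positive definite. On it,
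\begin{align*}
e^{F_{\Om}} = C\phi_{\Om} = C\,\frac{s(\Delta_{1} + \Delta_{2})^{3}}{\Delta_{1}^{2}\Delta_{2}^{2}(\det X)^{3}}, \qquad X = \begin{pmatrix} s & \bar{u} & w\\ u & \tfrac{1}{2}(x_{1} + x_{2}) & v\\ \bar{w} & \bar{v} & t\end{pmatrix}.
\end{align*}

Explicit canonical potentials were known for homogeneous cones \cite{Sasaki}, and R. Hildebrand \cite{Hildebrand-analytic} found them for the three-dimensional cones having a group of automorphisms of dimension two. Reductions to ordinary differential equations in dimension four are studied in \cite{Valiakhmetov}. I know of no earlier indecomposable inhomogeneous cone whose affine spheres are algebraic. The cones of Theorem \ref{exampletheorem} are built from an orthant by two extensions of the kinds used by \`E.~B. Vinberg \cite{Vinberg} and O.~S. Rothaus \cite{Rothaus} to construct homogeneous cones (see also \cite{Guler}). Here neither extension respects the symmetries of the orthant, but their contributions to the Hessian and to the characteristic function cancel. For a different way in which identities typical of prehomogeneous spaces survive without a transitive group, see \cite{Kogiso-Sato}.

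By \eqref{ex1} and (F3), on these cones the universal barrier of \cite{Nesterov-Nemirovskii}, the entropic barrier of \cite{Bubeck-Eldan}, and the canonical barrier of \cite{Fox, Hildebrand-canonical} agree up to normalization. The theorem also has a consequence for convex bodies.

\begin{corollary}\label{bodycorollary}
For every $n \geq 9$ there is a convex body in $\rea^{n}$, not projectively homogeneous, all of whose bounded projective images have the same isotropic constant and the same Mahler volume, and have their Santal\'o point at their centroid.
\end{corollary}

\subsection{}
A smooth function $A$ on $\Om$ is \textbf{completely monotone} if $(-1)^{k}\pr_{v_{1}}\cdots\pr_{v_{k}}A \geq 0$ for all $k \geq 0$ and all $v_{1}, \dots, v_{k} \in \Om$. Every Laplace transform of a positive measure on the closure of $\Om^{\ast}$ has this property.

\begin{theorem}\label{monotonetheorem}
Let $m \geq 1$ and $a = m/2$. Let $\Om \subset \rea^{m+2}$ be the cone of the $(s, x_{1}, \dots, x_{m}, y)$ for which $s$, the $x_{\al}$, and $t = y/s + \sum_{\al}\log(x_{\al}/s)$ are positive. Define $\ka > 0$ by $t = \ka + a\log(1 + \ka)$. Then
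\begin{align}\label{logconepotential}
e^{F_{\Om}} = \frac{(1 + \ka)^{a}}{\ka^{1+a}\,s^{2}\,x_{1}\cdots x_{m}}.
\end{align}
If $m \geq 8$, this function is not completely monotone.
\end{theorem}

For $m = 1$ this is the exponential cone, and \eqref{logconepotential} is due to Hildebrand \cite{Hildebrand-analytic}. I do not know whether ten is the lowest dimension in which either the examples of Theorem \ref{exampletheorem} or the failure of complete monotonicity can occur.

\section{The canonical potential and its boundary behavior}

\subsection{}
Let $G$ be logarithmically homogeneous, let $x^{0}, \dots, x^{n}$ be unimodular linear coordinates, and let $\hat{G}$ be the restriction of $G$ to the hyperplane $x^{0} = 1$, on which indices are written with capital letters. Differentiating $x^{i}G_{i} = -(n+1)$ gives $x^{i}G_{ij} = -G_{j}$ and $x^{i}x^{j}G_{ij} = n+1$. Evaluating $G_{ij}$ on the frame formed by the position vector and $\pr_{1}, \dots, \pr_{n}$ shows that along the hyperplane
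\begin{align}\label{sliceformula}
\H(G) = (n+1)\det\left(\hat{G}_{IJ} - \tfrac{1}{n+1}\hat{G}_{I}\hat{G}_{J}\right).
\end{align}
It also shows that $G_{ij}$ is positive definite exactly when the matrix on the right is. The following form of the uniqueness of $F$ is standard.

\begin{lemma}\label{recognitionlemma}
Let $G \in C^{\infty}(\Om)$ be logarithmically homogeneous, have positive definite Hessian, tend to $+\infty$ at $\pr\Om$, and solve $\H(G) = c\,e^{2G}$ for a constant $c > 0$. Then $F_{\Om} = G + \tfrac{1}{2}\log c$.
\end{lemma}
\begin{proof}
After adding a constant to $G$ it may be assumed that $c = 1$. Choose $x^{0} \in \Om^{\ast}$, so that the slice $\Om \cap \{x^{0} = 1\}$ is bounded. By \eqref{sliceformula}, $u = e^{-\hat{G}/(n+1)}$ has negative definite Hessian and solves $\det(-u_{IJ}) = (n+1)^{-n-1}u^{-n-2}$. It vanishes on the boundary of the slice. The same holds for the function $\tilde{u}$ obtained from $F_{\Om}$. At a positive maximum of $u - \tilde{u}$ there would hold $-u_{IJ} \geq -\tilde{u}_{IJ} > 0$, and so $u \leq \tilde{u}$, which is absurd. By symmetry $u = \tilde{u}$.
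\end{proof}

\subsection{}
The only estimate needed in this paper comes from comparison with circumscribed simplicial cones.

\begin{lemma}\label{blowuplemma}
Suppose that $\pr\Om$ is a smooth hypersurface near $p$ and that its second fundamental form has rank $r$ at $p$. Let $w \in \Om$, and let $\psi$ be either $e^{F_{\Om}}$ or $\phi_{\Om}$. Then $\psi(p + tw) \geq C t^{-1 - r/2}$ for small $t > 0$.
\end{lemma}
\begin{proof}
Let $\xi_{0}, \dots, \xi_{n}$ be linearly independent covectors that are positive on $\Om$, and let $Q \supset \Om$ be the cone on which they are all positive. Then $e^{F_{Q}} = \phi_{Q} = |\det(\xi_{0}, \dots, \xi_{n})|/\xi_{0}\cdots\xi_{n}$. By (F2) in the one case, and by $Q^{\ast}\subset \Om^{\ast}$ in the other,
\begin{align}\label{simplexbound}
\psi(x) \geq \frac{|\det(\xi_{0}, \dots, \xi_{n})|}{\xi_{0}(x)\cdots \xi_{n}(x)} \qquad \text{for } x \in \Om.
\end{align}

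Let $f$ be a smooth defining function for $\pr\Om$ near $p$, positive in $\Om$. For $p' \in \pr\Om$ near $p$ the covector $df(p')$ is positive on $\Om$ and vanishes on $p'$. Choose tangent vectors $v_{1}, \dots, v_{r}$ at $p$ spanning a complement to the null space of the second fundamental form, and curves $p_{a}(\tau)$ in $\pr\Om$ starting at $p$ with velocities $v_{a}$. Put $\xi_{0} = df(p)$ and $\xi_{a} = df(p_{a}(\sqrt{t}))$ for $1 \leq a \leq r$. Then
\begin{align*}
\xi_{a} = \xi_{0} + \sqrt{t}\,\eta_{a} + O(t), \qquad \eta_{a} = (\nabla df)_{p}(v_{a}, \cdot\,).
\end{align*}
The restrictions of the $\eta_{a}$ to $\ker \xi_{0}$ are independent. So $\xi_{0}, \eta_{1}, \dots, \eta_{r}$ can be completed to a basis by fixed covectors $\xi_{r+1}, \dots, \xi_{n}$ taken from the open set $\Om^{\ast}$, and then $|\det(\xi_{0}, \dots, \xi_{n})| \geq Ct^{r/2}$ for small $t$.

Since $f$ vanishes at both $p$ and $p_{a} = p_{a}(\sqrt{t})$, Taylor's formula gives $\xi_{a}(p) = df(p_{a})(p - p_{a}) = O(t)$. Hence $\xi_{a}(p + tw) = O(t)$ for $0 \leq a \leq r$. The other factors in the denominator of \eqref{simplexbound} are bounded, and the claim follows.
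\end{proof}

\section{Hessians of polynomials and Jordan algebras}
In this section $f = f_{1}\cdots f_{\ell}$ is as in Theorem \ref{complexdegreetheorem}, $G = -\log f$, and $g_{ij} = G_{ij}$. Only the derivatives of $G$ are used. The tensors $g_{ij}$ and $g^{ij}$ are rational, and homogeneous of degrees $-2$ and $2$ respectively.

\subsection{}
The first assertion of the next lemma is Segre's. The second is what makes the case of equality tractable.

\begin{lemma}\label{polelemma}
Along $Z_{\al} = \{f_{\al} = 0\}$ the function $\H(G)$ has a pole of order at most $r_{\al} + 2$. If the order is exactly $r_{\al} + 2$, then $g^{ij}$ has no pole along $Z_{\al}$.
\end{lemma}
\begin{proof}
Write $t = f_{\al}$, $r = r_{\al}$, and $Z = Z_{\al}$. Work near a generic point of $Z$. There $dt \neq 0$, the other factors of $f$ do not vanish, and the restriction of $\nabla dt$ to $\ker dt$ has constant rank $r$ along $Z$. For some holomorphic function $h$,
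\begin{align*}
g = t^{-2}dt\otimes dt - t^{-1}\nabla dt + \nabla dh.
\end{align*}
Choose a holomorphic frame $e_{0}, \dots, e_{n}$ such that $e_{1}, \dots, e_{n}$ span $\ker dt$ on the whole neighborhood, and such that along $Z$ the vectors $e_{r+1}, \dots, e_{n}$ span the null space of the restriction of $\nabla dt$ to $\ker dt$. Then $g(e_{0}, e_{0}) = O(t^{-2})$, and all the other $g(e_{a}, e_{b})$ are $O(t^{-1})$. If $a \geq 1$ and $b > r$, then $\nabla dt(e_{a}, e_{b})$ is divisible by $t$, so $g(e_{a}, e_{b}) = O(1)$.

Put $w_{0} = 1$, $w_{a} = 1/2$ for $1 \leq a \leq r$, and $w_{a} = 0$ for $a > r$. By the preceding, the matrix
\begin{align*}
M_{ab} = |t|^{w_{a} + w_{b}}g(e_{a}, e_{b})
\end{align*}
is bounded. Its determinant is $|t|^{r+2}\H(G)$ times a nonvanishing holomorphic function. This proves the first assertion. If the pole has order exactly $r+2$, then $|\det M|$ is bounded away from zero near a generic point of $Z$, and so $M^{-1}$ is bounded there. The components of the inverse of $g$ in the frame are $|t|^{w_{a} + w_{b}}(M^{-1})_{ab}$, so they are bounded too.
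\end{proof}

\subsection{}
The following standard facts about a finite-dimensional unital complex Jordan algebra will be used; see chapter IV of \cite{Schafer} and chapters V and VI of \cite{Jacobson}. Write $L_{u}$ for multiplication by $u$. If $x$ is invertible, then $L_{x}$ and $L_{x^{-1}}$ commute. If $u$ lies in the radical, then $L_{u}$ is nilpotent. An algebra with zero radical is a direct sum of simple ideals. The determinants (generic norms) of these ideals are irreducible, and an element is invertible exactly when none of them vanishes on it.

\begin{lemma}\label{jordanlemma}
Suppose that $g^{ij}$ is a polynomial. Let $e$ be a point at which $f \neq 0$ and $g$ is nondegenerate. Write $\lb\,\cdot\,,\cdot\,\rb$ for the value of $g$ at $e$, and define a product by
\begin{align}\label{productdefined}
\lb u\circ v, w\rb = -\tfrac{1}{2}G_{ijk}(e)u^{i}v^{j}w^{k}.
\end{align}
This product makes $\com^{n+1}$ a semisimple Jordan algebra with unit $e$, and $f$ vanishes at no invertible element.
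\end{lemma}
\begin{proof}
The product is commutative and $\lb u\circ v, w\rb$ is completely symmetric. Since $x^{k}G_{ijk} = -2G_{ij}$, the vector $e$ is a unit.

Homogeneity gives $g^{ij}G_{j} = -x^{i}$. Differentiating this in the direction of the constant vector $e$ yields
\begin{align}\label{keyderivative}
(\pr_{e}g^{ij})(x)\,G_{j}(x) = -2e^{i}.
\end{align}
Because $g^{ij}$ is a quadratic form in $x$, its derivative at $x$ in the direction $e$ equals its derivative at $e$ in the direction $x$. That is,
\begin{align*}
(\pr_{e}g^{ij})(x) = -g^{ip}(e)\,G_{pqk}(e)x^{k}\,g^{qj}(e).
\end{align*}
Contracting this with the covector $\lb u, \cdot\,\rb$ gives the vector $2\,u\circ x$. Therefore \eqref{keyderivative} says that
\begin{align}\label{relativeinvariance}
df_{x}(u\circ x) = \lb u, e\rb f(x) \qquad \text{for all } u, x \in \com^{n+1}.
\end{align}
So every $L_{u}$ belongs to the Lie algebra $\mathfrak{h}$ of the linear group preserving $f$ up to a scalar.

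The commutator $D = [L_{u}, L_{v}]$ lies in $\mathfrak{h}$ and annihilates $e$. As $f(e) \neq 0$, its flow preserves $f$, and hence preserves the tensor $G_{ijk}(e)$. Writing $w^{2} = w \circ w$, there results
\begin{align*}
0 = \lb Dw, w^{2}\rb = \lb v\circ w, u\circ w^{2}\rb - \lb u\circ w, v\circ w^{2}\rb = \lb v, w\circ(w^{2}\circ u) - w^{2}\circ(w\circ u)\rb.
\end{align*}
As $v$ is arbitrary, this is the Jordan identity.

Let $u$ belong to the radical. Then $L_{u}$ is nilpotent, so it acts nilpotently on polynomials of any fixed degree, and \eqref{relativeinvariance} forces $\lb u, e\rb = 0$. The radical is an ideal, so $\lb u, v\rb = \lb u\circ v, e\rb = 0$ for every $v$. Hence $u = 0$, and the algebra is semisimple.

Finally, let $x$ be invertible and $u$ arbitrary. The element $L_{u\circ x^{-1}} + [L_{u}, L_{x^{-1}}]$ of $\mathfrak{h}$ maps $x$ to
\begin{align*}
x\circ(x^{-1}\circ u) + u - x^{-1}\circ(x\circ u) = u.
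\end{align*}
Hence the orbit of $x$ under the group generated by $\mathfrak{h}$ is open. Were $f(x) = 0$, then $f$ would vanish on this orbit, and so identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexdegreetheorem}]
By Lemma \ref{polelemma}, $\H(G)\prod_{\al}f_{\al}^{r_{\al}+2}$ is a polynomial. It is nonzero by hypothesis, and homogeneous of degree $\sum_{\al}d_{\al}(r_{\al} + 2) - 2(n+1)$. This proves \eqref{degreeinequality}.

If equality holds, this polynomial is a nonzero constant. Then $g$ is nondegenerate wherever $f \neq 0$, and $\H(G)$ has a pole of order exactly $r_{\al} + 2$ along each $Z_{\al}$. By Lemma \ref{polelemma}, $g^{ij}$ has a pole along no hypersurface, and so is a polynomial. Thus Lemma \ref{jordanlemma} applies at any point $e$ with $f(e) \neq 0$. It shows that each $f_{\al}$ divides the product of the determinants of the simple ideals, and so is proportional to one of them. Each of these determinants occurs, for otherwise $f$ would be constant along some simple ideal and $g$ would be degenerate.

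Conversely, a simple Jordan algebra of rank $\varrho$ and Peirce constant $\delta$ has dimension $\varrho + \delta\varrho(\varrho - 1)/2$ and a determinant of degree $\varrho$. The dual of the determinantal hypersurface is the projective variety of elements of rank one. Its tangent space at a primitive idempotent is the Peirce $1/2$-space, of dimension $\delta(\varrho - 1)$ (see chapter IV of \cite{Faraut-Koranyi}). So the degree times the Gauss rank plus two is twice the dimension. Summing over the simple ideals gives equality in \eqref{degreeinequality}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zakcorollary}]
By biduality, the equation of the dual hypersurface has Gauss rank $r$. By Theorem \ref{complexdegreetheorem}, equality holds exactly when this equation is the determinant of a simple Jordan algebra, and then $X$ is the variety of elements of rank one. The simple complex Jordan algebras of rank at least two are the spin factors, the algebras of symmetric matrices, of square matrices, and of skew matrices of even order, and the exceptional algebra. These give the five cases in the order listed.
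\end{proof}

The hypothesis on the Hessian is needed even for the inequality. The cubic $\sum_{a\leq b}x_{ab}u_{a}u_{b}$, with $u \in \com^{j}$, involves $j(j+3)/2$ variables. At its zeros its gradient has the form $(u_{a}u_{b}, \eta)$ with $\eta(u) = 0$, so its Gauss rank is at most $2j - 2$. For $j \geq 4$ this violates \eqref{degreeinequality}.

\section{Cones with algebraic boundary}\label{boundarysection}

\subsection{}
Let $\Om$ have algebraic boundary, and let $Z_{1}, \dots, Z_{\ell}$ be the irreducible components of the Zariski closure of $\pr\Om$ in $\com^{n+1}$. The set $O_{\al}$ of points of $\pr \Om$ lying on no component other than $Z_{\al}$ is nonempty and open in $\pr\Om$, so is a topological $n$-manifold. The real points of a variety of dimension less than $n$ contain no such manifold. Hence $Z_{\al}$ is a hypersurface in which $O_{\al}$ is Zariski dense. It is therefore invariant under conjugation, and it is invariant under dilations because $\pr\Om$ is. So $Z_{\al}$ is the zero set of a real homogeneous polynomial $f_{\al}$ that is irreducible over $\com$.

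By Zariski density, $O_{\al}$ contains points outside any given proper subvariety of $Z_{\al}$. Near a point of $O_{\al}$ at which $df_{\al} \neq 0$, invariance of domain shows that $\pr\Om$ coincides with the smooth real hypersurface $\{f_{\al} = 0\}$. At a generic such point the second fundamental form has rank $r_{\al}$.

\begin{proof}[Proof of Theorem \ref{convexdegreetheorem}]
Let $f = f_{1}\cdots f_{\ell}$, and put $G = -\log|f|$ on $U = \Om\setminus\{f = 0\}$. For $\xi \in \Om^{\ast}$ the function $G + \xi$ tends to $+\infty$ at the boundary of $U$, where $f$ vanishes. It also tends to $+\infty$ at infinity, because $\xi(x) \geq C|x|$ on $\Om$. So it has a minimum at some $e \in U$, at which $-dG = \xi$ and $G_{ij}$ is positive semidefinite. By Sard's theorem $\xi$ can be taken to be a regular value of $-dG$, and then $G_{ij}(e)$ is positive definite. In particular $\H(\log f) \not\equiv 0$, and Theorem \ref{complexdegreetheorem} gives \eqref{degreeinequality}.

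Suppose that equality holds. As in the proof of Theorem \ref{complexdegreetheorem}, Lemma \ref{jordanlemma} applies at $e$. The product \eqref{productdefined} is real and has the positive definite associative form $G_{ij}(e)$, so it makes $\rea^{n+1}$ a Euclidean Jordan algebra. Since $f$ vanishes on $\pr\Om$, no invertible element lies on $\pr\Om$. Therefore a connected set of invertible elements that meets $\Om$ is contained in $\Om$. In particular, $\Om$ contains the symmetric cone $\Om_{e}$ of the algebra.

Were $\Om \neq \Om_{e}$, the open set $\Om$ would not lie in the closure of $\Om_{e}$. It would then contain an invertible element with a spectral decomposition $\sum_{a} \la_{a}c_{a}$ in which $\la_{1} < 0$. The elements $\sum_{a} \mu_{a}c_{a}$ with $\mu_{a}/\la_{a} > 0$ for all $a$ form a connected set of invertible elements, so they would all lie in $\Om$. The closure of $\Om$ would then contain $-c_{1}$ as well as $c_{1}$, contradicting properness. Hence $\Om = \Om_{e}$.

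Conversely, the boundary components of a symmetric cone are the zero sets of the determinants of the simple ideals of its complexified Jordan algebra. For these equality holds by Theorem \ref{complexdegreetheorem}.
\end{proof}

\subsection{}
The Liouville theorem now follows by counting degrees.

\begin{proof}[Proof of Theorem \ref{liouvilletheorem}]
On a symmetric cone $e^{F_{\Om}} = C\phi_{\Om}$ and $\phi_{\Om}^{-2}$ is a polynomial (section $4.5$ of \cite{Fox}). So \eqref{lv1} implies \eqref{lv2} and \eqref{lv3}. These imply \eqref{lv4} and \eqref{lv5} respectively, since the polynomial in question is homogeneous and constant on level sets.

Assume \eqref{lv4} or \eqref{lv5}, and let $\psi$ be $e^{F_{\Om}}$ or $\phi_{\Om}$ accordingly. If the bounded polynomial $P$ has degree $d \geq 1$, then, by homogeneity,
\begin{align}\label{growth}
|P| \leq C\psi^{-d/(n+1)} \qquad \text{on } \Om.
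\end{align}
So $P$ vanishes on $\pr\Om$, and $\Om$ has algebraic boundary. Write $P = f_{\al}^{m_{\al}}P_{\al}$ with $P_{\al}$ not divisible by $f_{\al}$. Choose $p \in O_{\al}$ at which $df_{\al} \neq 0$, $P_{\al} \neq 0$, and the second fundamental form has rank $r_{\al}$. For $w \in \Om$ the derivative of $f_{\al}$ at $p$ in the direction $w$ is not zero, so $|P(p + tw)| \geq Ct^{m_{\al}}$ for small $t > 0$. Comparing this with \eqref{growth} and Lemma \ref{blowuplemma} gives
\begin{align*}
m_{\al} \geq \frac{d\,(r_{\al} + 2)}{2(n+1)}.
\end{align*}
Since $d \geq \sum_{\al}m_{\al}d_{\al}$, it follows that $\sum_{\al}d_{\al}(r_{\al} + 2) \leq 2(n+1)$. By Theorem \ref{convexdegreetheorem}, $\Om$ is symmetric.
\end{proof}

\section{Inhomogeneous cones with rational canonical potential}
This section proves Theorem \ref{exampletheorem}. Write $n+1 = 5m + l$ with $l \geq 0$, and fix $k$ with $1 \leq k \leq m-1$. The label $\al$ runs from $1$ to $m$. Complex vector spaces are regarded as real Euclidean spaces, with $\lb\,\cdot\,,\cdot\,\rb$ the real part of the Hermitian product.

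\subsection{}
Let $L \subset \com^{m}$ be a complex subspace of dimension $k$ none of whose Pl\"ucker coordinates vanishes, and let $M$ be its orthogonal complement. For $y \in \rea^{m}$ let $p(y)$ and $q(y)$ be the complex determinants, in orthonormal bases, of the restrictions to $L$ and $M$ of the Hermitian form $\sum_{\al}y_{\al}|z_{\al}|^{2}$. Complementary minors of a unitary matrix have the same modulus. So the Cauchy-Binet formula gives
\begin{align*}
p(y) = \sum_{|I| = k}c_{I}\prod_{\al \in I}y_{\al}, \qquad q(y) = \sum_{|I| = k}c_{I}\prod_{\al \notin I}y_{\al},
\end{align*}
where the $c_{I} > 0$ are the squared moduli of the Pl\"ucker coordinates of $L$. In particular, no coordinate vanishes identically on $L$ or on $M$. Write $y^{-1} = (y_{1}^{-1}, \dots, y_{m}^{-1})$ and $\Pi(y) = y_{1}\cdots y_{m}$. Then
\begin{align}\label{minors}
p(y^{-1}) = q(y)/\Pi(y), \qquad q(y^{-1}) = p(y)/\Pi(y).
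\end{align}
Since $p$ and $q$ have degree at most one in each variable, integrating monomial by monomial yields, for $y$ in the positive orthant $\rea_{+}^{m}$,
\begin{align}\label{laplace}
\int_{\rea_{+}^{m}}p(\xi)e^{-\lb\xi, y\rb}\,d\xi = \frac{q(y)}{\Pi(y)^{2}}, \qquad \int_{\rea_{+}^{m}}q(\xi)e^{-\lb\xi, y\rb}\,d\xi = \frac{p(y)}{\Pi(y)^{2}}.
\end{align}

Define a cone
\begin{align*}
B = \{b = (s, u, x) \in \rea\times L\times \rea^{m}: s > 0 \text{ and } sx_{\al} > |u_{\al}|^{2} \text{ for all } \al\},
\end{align*}
and put $y_{\al} = x_{\al} - |u_{\al}|^{2}/s$ on $B$. Let
\begin{align*}
W = \{w \in \com^{m}: \textstyle\sum_{\al}w_{\al} = 0\}\oplus\rea^{l}, \qquad E = M \oplus W.
\end{align*}
These have real dimensions $\mu = 2m - 2 + l$ and $\nu = 2(m-k) + \mu$. For $u \in L$ and $v \in M$ the vector $u\star v = (\bar{u}_{1}v_{1}, \dots, \bar{u}_{m}v_{m})$ lies in $W$, because $L$ and $M$ are orthogonal. Let $A(b)$ be the symmetric endomorphism of $E$ whose quadratic form at $(v, w)$ is
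\begin{align}\label{adefined}
\sum_{\al}x_{\al}|v_{\al}|^{2} + 2\lb u\star v, w\rb + s|w|^{2} = \sum_{\al}y_{\al}|v_{\al}|^{2} + s\left|w + s^{-1}u\star v\right|^{2}.
\end{align}
The left side shows that $A(b)$ is linear in $b$. The right side shows that it is positive definite on $B$, with real determinant
\begin{align}\label{deta}
\det A(b) = s^{\mu}q(y)^{2}.
\end{align}
The cone of Theorem \ref{exampletheorem} is
\begin{align*}
\Om = \{(b, \zeta, t) \in B\times E\times\rea: \rho > 0\}, \qquad \rho = t - \lb A(b)^{-1}\zeta, \zeta\rb.
\end{align*}
Equivalently, $b \in B$ and the matrix $\left(\begin{smallmatrix} A(b) & \zeta\\ \zeta^{T} & t\end{smallmatrix}\right)$ is positive definite. Since $B$ is defined by the positivity of $m$ Hermitian $2 \times 2$ matrices, $\Om$ is a proper convex cone defined by a linear matrix inequality. Its dimension is $2 + 2k + m + \nu = 5m + l$. The example in the introduction is the case $m = 2$, $l = 0$, and $L = \com(1, 1)$.

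\subsection{}\label{automorphismsection}
For $\eta \in E$ the linear map
\begin{align*}
T_{\eta}(b, \zeta, t) = \left(b,\ \zeta + A(b)\eta,\ t + 2\lb\zeta, \eta\rb + \lb A(b)\eta, \eta\rb\right)
\end{align*}
is unimodular and preserves $b$ and $\rho$. Next, let $S$ be an automorphism of $B$ such that $A(Sb) = N^{T}A(b)N$ for some fixed invertible $N$. Then $(b, \zeta, t)\mapsto (Sb, N^{T}\zeta, t)$ is an automorphism of $\Om$ preserving $\rho$. By \eqref{adefined} this applies, for $h \in L$, to
\begin{align*}
S_{h}(s, u, x) = \left(s,\ u + sh,\ (x_{\al} + 2\re(\bar{h}_{\al}u_{\al}) + s|h_{\al}|^{2})_{\al}\right), \qquad N(v, w) = (v, w + h\star v).
\end{align*}
Both $S_{h}$ and its lift are unimodular and preserve $s$ and $y$. The maps $T_{\eta}$ and the lifts of the $S_{h}$ will be called \textbf{shears}. They preserve $s$, $y$, and $\rho$, and they move any point of $\Om$ to the \textbf{slice} $\{u = 0, \zeta = 0\}$, on which $y = x$ and $\rho = t$.

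The lifting applies also to $(s, u, x) \mapsto (\la^{2}s, \la\la'u, \la'^{2}x)$ with $N(v, w) = (\la'v, \la w)$, for positive $\la$ and $\la'$. Finally, $(b, \zeta, t)\mapsto (b, \la\zeta, \la^{2}t)$ is an automorphism. Together these maps show that $\Aut(\Om)$ can move a point to any other at which $[y_{1}:\dots:y_{m}]$ has the same value.

\subsection{}
Define on $\Om$
\begin{align}\label{gdefined}
G = -\left(1 + k + \tfrac{\mu}{2}\right)\log s - 2\log\Pi(y) - \left(1 + \tfrac{\nu}{2}\right)\log\rho.
\end{align}
The coefficients add up to $-(2 + k + 2m + \tfrac{\mu + \nu}{2}) = -(n+1)$, so $G$ is logarithmically homogeneous.

\begin{lemma}\label{computationlemma}
The function $G$ has positive definite Hessian, and
\begin{align*}
\H(G) = Ce^{2G}, \qquad \phi_{\Om} = Ce^{G}, \qquad \phi_{\Om^{\ast}}\circ(-dG) = Ce^{-G}.
\end{align*}
\end{lemma}
\begin{proof}
All the functions involved are invariant under the shears, so it suffices to work on the slice. There the Hessian of $G$ is block diagonal. Up to a positive constant factor in each block, it is
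\begin{align*}
\frac{ds^{2}}{s^{2}} + \sum_{\al}\frac{dx_{\al}^{2}}{y_{\al}^{2}} + \frac{1}{s}\sum_{\al}\frac{|du_{\al}|^{2}}{y_{\al}} + \frac{1}{\rho}\lb A(b)^{-1}d\zeta, d\zeta\rb + \frac{dt^{2}}{\rho^{2}},
\end{align*}
where $du$ ranges over $L$. This is positive definite. By \eqref{deta} and \eqref{minors},
\begin{align*}
\H(G) = C\,\frac{1}{s^{2}\Pi(y)^{2}}\cdot\frac{p(y^{-1})^{2}}{s^{2k}}\cdot\frac{1}{s^{\mu}q(y)^{2}\rho^{\nu}}\cdot\frac{1}{\rho^{2}} = \frac{C}{s^{2 + 2k + \mu}\,\Pi(y)^{4}\rho^{2 + \nu}} = Ce^{2G}.
\end{align*}

To compute $\phi_{B}$, write a covector on $B$ as $\sigma s + 2\lb\theta, u\rb + \lb\xi, x\rb$ with $\theta \in L$. Let $\Xi$ be the endomorphism of $L$ representing $\sum_{\al}\xi_{\al}|u_{\al}|^{2}$. Its real determinant is $p(\xi)^{2}$. The covector equals $\lb\xi, y\rb + \sigma s + 2\lb\theta, u\rb + s^{-1}\lb\Xi u, u\rb$. Minimizing in $u$ shows that, up to a null set, $B^{\ast}$ is given by $\xi \in \rea_{+}^{m}$ and $\sigma > \lb\Xi^{-1}\theta, \theta\rb$. Integrating in $\sigma$, then in $\theta$, and then using \eqref{laplace} gives
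\begin{align*}
\phi_{B}(s, 0, y) = Cs^{-1-k}\int_{\rea_{+}^{m}}p(\xi)e^{-\lb\xi, y\rb}\,d\xi = C\,\frac{q(y)}{s^{1+k}\,\Pi(y)^{2}}.
\end{align*}
Likewise, write a covector on $\Om$ as $\beta(b) + 2\lb\theta, \zeta\rb + \tau t$, now with $\theta \in E$. Minimizing in $t$ and $\zeta$ shows that, up to a null set, $\Om^{\ast}$ is given by $\tau > 0$ and $\beta - \tau^{-1}\lb A(\,\cdot\,)\theta, \theta\rb \in B^{\ast}$. Hence
\begin{align*}
\phi_{\Om}(b, 0, t) = C\phi_{B}(b)\int_{0}^{\infty}\!\!\int_{E}e^{-\tau t - \lb A(b)\theta, \theta\rb/\tau}\,d\theta\,d\tau = C\,\frac{\phi_{B}(b)}{(\det A(b))^{1/2}\,t^{1 + \nu/2}}.
\end{align*}
By \eqref{deta} the factor $q(y)$ cancels, leaving $\phi_{\Om} = Ce^{G}$.

At a point $(s_{0}, 0, y_{0}, 0, t_{0})$ of the slice, $-dG$ is the covector $\sigma s + \lb\xi, x\rb + \tau t$ with $\sigma = C/s_{0}$, $\xi = 2y_{0}^{-1}$, and $\tau = C/t_{0}$. Integrate the exponential of its negative over $\Om$, first in $t$ and $\zeta$, and then in $u$. The result is
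\begin{align*}
\phi_{\Om^{\ast}}(-dG) &= C\tau^{-1-\nu/2}\int_{B}s^{\mu/2}q(y)\,e^{-\sigma s - \lb\xi, y\rb - \lb\Xi u, u\rb/s}\,ds\,du\,dy\\
&= \frac{C}{\tau^{1+\nu/2}\,\sigma^{1 + k + \mu/2}\,p(\xi)}\int_{\rea_{+}^{m}}q(y)e^{-\lb\xi, y\rb}\,dy.
\end{align*}
By \eqref{laplace} the factor $p(\xi)$ cancels, and what remains is $Ce^{-G}$.
\end{proof}

\subsection{}
Inhomogeneity can be read off from the divisor of the rational function $\Theta = e^{-2G}$. Put $\Delta_{\al} = sy_{\al} = sx_{\al} - |u_{\al}|^{2}$ and $\Delta = (\Delta_{1}, \dots, \Delta_{m})$. A tilde marks the objects associated with a second cone of the same family.

\begin{lemma}\label{isomorphismlemma}
Let $\gamma$ be a linear isomorphism of $\Om$ onto $\tilde{\Om}$. Then $\tilde{m} = m$, and there are a permutation $\pi$ and positive numbers $\la_{\al}$ such that
\begin{align*}
\tilde{\Delta}_{\al}\circ\gamma = \la_{\al}\Delta_{\pi(\al)}, \qquad \tilde{q}(\la_{1}y_{\pi(1)}, \dots, \la_{m}y_{\pi(m)}) = Cq(y).
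\end{align*}
\end{lemma}
\begin{proof}
Polynomials are written in real coordinates and factored over $\com$. The $\Delta_{\al}$ are pairwise nonproportional quadratic forms of rank four, so are irreducible. The polynomial $q(\Delta)$ is not divisible by $s$, since at $s = 0$ it is $\pm q(|u_{1}|^{2}, \dots, |u_{m}|^{2})$ and $q$ has positive coefficients. Its restriction to $u = 0$ is $s^{m-k}q(x)$. This shows that it is divisible by no $\Delta_{\al}$, and that it is not a power of a linear form.

Let $R_{0}$ be the least common denominator of the entries of $A(b)^{-1}$. It has the same irreducible factors as $\det A(b) = s^{2k - 2 + l}q(\Delta)^{2}$, so its degree is at least two. By the minimality of $R_{0}$, the polynomial $R = \rho R_{0} = tR_{0} - R_{0}\lb A(b)^{-1}\zeta, \zeta\rb$ is prime to $R_{0}$. Having degree one in $t$, it is irreducible. Its degree is at least three. By \eqref{gdefined},
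\begin{align*}
\Theta = s^{j}\,\Delta_{1}^{4}\cdots\Delta_{m}^{4}\,(R/R_{0})^{2+\nu}
\end{align*}
for some integer $j$. So, when $\Theta$ is written in lowest terms, the irreducible quadratic factors of its numerator are exactly the $\Delta_{\al}$. The irreducible factors of its denominator are those of $q(\Delta)$ and possibly $s$.

By Lemma \ref{computationlemma}, $\Theta = C\phi_{\Om}^{-2}$, so $\tilde{\Theta}\circ\gamma = C\Theta$. Comparing numerators gives $\tilde{m} = m$ and $\tilde{\Delta}_{\al}\circ\gamma = \la_{\al}\Delta_{\pi(\al)}$. The $\la_{\al}$ are positive because both sides are positive on $\Om$. Put $q'(y) = \tilde{q}(\la_{1}y_{\pi(1)}, \dots, \la_{m}y_{\pi(m)})$. Every irreducible factor of $q'(\Delta) = \tilde{q}(\tilde{\Delta})\circ\gamma$ divides the denominator of $\Theta$. None of them is $s$, because $q'$ has positive coefficients. So they all divide $q(\Delta)$. Setting $s = 1$ and $u = 0$ shows that every complex zero of $q'$ is a zero of $q$. The same argument applied to $\gamma^{-1}$ gives the converse. Since $q$ and $q'$ have degree at most one in each variable, they are squarefree, and so they are proportional.
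\end{proof}

\begin{proof}[Proof of Theorem \ref{exampletheorem}]
By Lemma \ref{computationlemma}, $G$ differs from $\log\phi_{\Om}$ by a constant, so it tends to $+\infty$ at $\pr\Om$. By Lemma \ref{recognitionlemma} it differs from $F_{\Om}$ by a constant. This proves \eqref{ex2} and the first half of \eqref{ex1}. The second half follows from the last identity of Lemma \ref{computationlemma} and (F3).

Apply Lemma \ref{isomorphismlemma} to automorphisms. Those for which $\pi$ is trivial form a subgroup of finite index. For them $\prod_{\al\notin I}\la_{\al}$ is the same for all $I$ of cardinality $k$, which forces the $\la_{\al}$ to be equal. So this subgroup preserves the submersion $[y_{1}:\dots:y_{m}]$ of $\Om$ onto an open $(m-1)$-simplex. With section \ref{automorphismsection} this proves \eqref{ex3}.

Suppose $\Om$ is a product of cones in complementary nonzero subspaces $V_{1}$ and $V_{2}$. Every extreme ray of $\bar{\Om}$ lies in $V_{1}$ or $V_{2}$, and each of these is spanned by the extreme rays it contains. So the connected group $\{T_{\eta}\}$ preserves both. Let $X = (b, \zeta, t)$ be a nonzero element of $\bar{\Om}\cap V_{i}$. Then $V_{i}$ contains
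\begin{align*}
T_{\eta}X + T_{-\eta}X - 2X = (0, 0, 2\lb A(b)\eta, \eta\rb).
\end{align*}
If $A(b) \neq 0$, it follows that $(0, 0, 1) \in V_{i}$. If $A(b) = 0$, then \eqref{adefined} gives $s = 0$ and, since the $x_{\al}$ are nonnegative, $x = 0$. As $X \in \bar{\Om}$, also $u = 0$ and $\zeta = 0$, so again $(0, 0, 1) \in V_{i}$. Thus $V_{1}\cap V_{2} \neq 0$, a contradiction. Hence $\Om$ is indecomposable.

Finally take $m = 4$ and $k = 2$, and let $L$ be spanned by $(1, 0, 1, 1)$ and $(0, 1, 1, z)$ with $z > 2$. Then
\begin{align*}
[c_{13}c_{24} : c_{12}c_{34} : c_{14}c_{23}] = [1 : (z-1)^{2} : z^{2}].
\end{align*}
By Lemma \ref{isomorphismlemma} an isomorphism can only permute these three products and multiply them by a common factor. So the ratio $z^{2}$ of the largest to the smallest is an invariant of the cone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bodycorollary}]
Let $\Om$ be as in Theorem \ref{exampletheorem} with $m = 2$. For $\xi \in \Om^{\ast}$ let $K_{\xi} = \{x \in \Om: \xi(x) = 1\}$. Up to affine equivalence these are all the bounded projective images of any one of them, and they are not projectively homogeneous. The following facts hold for every cone; see \cite{Klartag}. The centroid of $K_{\xi}$ is $-d\log\phi_{\Om^{\ast}}(\xi)/(n+1)$. The product of the volumes of $K_{\xi}$ and of its polar about $x \in K_{\xi}$ is a dimensional constant times $\phi_{\Om}(x)\phi_{\Om^{\ast}}(\xi)$. The $2n$th power of the isotropic constant of $K_{\xi}$ is a dimensional constant times the value at $\xi$ of $\phi_{\Om^{\ast}}^{-2}\H(\log\phi_{\Om^{\ast}})$.

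The last quantity is constant by \eqref{ex1}. By \eqref{ex1} and (F3), at the centroid $x$ there holds $-d\log\phi_{\Om}(x) = (n+1)\xi$. So $x$ minimizes the convex function $\log\phi_{\Om}$ on $K_{\xi}$, and is the Santal\'o point. By (F3) again, $\phi_{\Om}(x)\phi_{\Om^{\ast}}(\xi)$ is independent of $\xi$.
\end{proof}

\section{Failure of complete monotonicity}
The obstruction is a branch point of the analytic continuation of $e^{F_{\Om}}$, which for large $m$ lies in the tube over $\Om$.

\begin{proof}[Proof of Theorem \ref{monotonetheorem}]
The function $st = y + s\sum_{\al}\log(x_{\al}/s)$ is concave, so $\Om$ is convex. It is proper because $s$, the $x_{\al}$, and $y + \sum_{\al}x_{\al}$ are positive on it. Put $e^{\varphi(t)} = (1+\ka)^{a}\ka^{-1-a}$. Differentiating the relation defining $\ka$ gives
\begin{align}\label{kappaode}
(1 + a + \ka)\ka' = 1 + \ka, \qquad \varphi' = -\frac{1}{\ka}, \qquad \varphi'' = \frac{1 + \ka}{\ka^{2}(1 + a + \ka)}.
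\end{align}
Let $G = \varphi(t) - 2\log s - \sum_{\al}\log x_{\al}$. It is logarithmically homogeneous. Since $e^{-\varphi} \leq \ka \leq t$, there holds $e^{-G} \leq s\,x_{1}\cdots x_{m}\,(st)$. The positive factors on the right are bounded on bounded subsets of $\Om$, and their product tends to zero at $\pr \Om$. So $G$ tends to $+\infty$ there.

On the hyperplane $s = 1$, in the coframe formed by $dt$ and the $\theta_{\al} = dx_{\al}/x_{\al}$,
\begin{align*}
\nabla d\hat{G} = \frac{1+\ka}{\ka}\sum_{\al}\theta_{\al}^{2} + \varphi''dt^{2}, \qquad d\hat{G} = -\sum_{\al}\theta_{\al} - \frac{dt}{\ka}.
\end{align*}
The first of these is positive definite. With respect to it,
\begin{align*}
m + 2 - |d\hat{G}|^{2} = m + 2 - \frac{m\ka}{1+\ka} - \frac{1 + a + \ka}{1 + \ka} = \frac{1 + a + \ka}{1 + \ka} > 0.
\end{align*}
By \eqref{sliceformula} and the remark following it, $G$ has positive definite Hessian, and along $s = 1$
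\begin{align*}
\H(G) = \frac{1}{(x_{1}\cdots x_{m})^{2}}\left(\frac{1+\ka}{\ka}\right)^{m}\varphi''\,\frac{1 + a + \ka}{1 + \ka} = \frac{(1+\ka)^{m}}{\ka^{m+2}(x_{1}\cdots x_{m})^{2}} = e^{2G}.
\end{align*}
By homogeneity the equation holds on all of $\Om$, and Lemma \ref{recognitionlemma} gives \eqref{logconepotential}.

Now let $m \geq 8$, and suppose that $e^{F_{\Om}}$ is completely monotone. The vector $\pr_{y}$ lies in $\bar{\Om}$. Restricting to the ray on which $s = x_{1} = \dots = x_{m} = 1$ therefore shows that $h(t) = e^{\varphi(t)}$ is completely monotone on $(0, \infty)$. By Bernstein's theorem $h$ is the Laplace transform of a positive measure on $[0, \infty)$, so it extends holomorphically to the half plane $\re t > 0$. Then $\ka = -h/h'$ extends meromorphically to this half plane, and satisfies the first equation of \eqref{kappaode} there. For $0 \leq \vartheta \leq \pi$ put
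\begin{align*}
z(\vartheta) = ae^{i\vartheta} - 1, \qquad t(\vartheta) = z(\vartheta) + a\log a + ia\vartheta.
\end{align*}
Since $a \geq 4$, there holds $\re t(\vartheta) \geq a\log a - a - 1 > 0$. The functions $z(\vartheta)$ and $\ka(t(\vartheta))$ agree at $\vartheta = 0$, and both solve
\begin{align*}
(1 + a + z)\frac{dz}{d\vartheta} = (1 + z)\frac{dt}{d\vartheta}.
\end{align*}
For $\vartheta < \pi$ the factor $1 + a + z(\vartheta)$ is not zero, so by uniqueness the two functions agree on $[0, \pi)$. Therefore $\ka$ has no pole at $t(\pi)$, and takes there the value $-1-a$. At this point the first equation of \eqref{kappaode} reads $0 = -a$, a contradiction.
\end{proof}

\end{document}
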